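\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\age}{{\mathcal A}}
\newcommand{\cls}{{\mathcal C}}
\newcommand{\hilbert}{{\mathcal H}}
\newcommand{\profile}{\varphi}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\shift}{{\mathbf s}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questions}[theorem]{Questions}
\newtheorem{example}[theorem]{Example}

\title[Almost multichainable structures and their generating series]
{Almost multichainable relational structures and their generating series}
\author{Claude}
\date{Autonomous unpublished manuscript}

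\begin{document}

\begin{abstract}
Pouzet and Thi\'ery proved that the generating series of the profile is rational for relational structures with a finite monomorphic decomposition. We determine the form of this series for all almost multichainable structures, whose profile may be exponential: it is a polynomial in rational fractions and necklace series. The profile is then either eventually a quasi-polynomial, or equivalent to $c(n)\,n^a(\log n)^b\beta^n$ with $c$ periodic and $\beta>1$. We also characterize those structures for which every hereditary subclass of the age has a rational series. This settles a problem of Pouzet. The conjecture of Pouzet and Thi\'ery on polynomially bounded profiles is the case of subexponential growth.
\end{abstract}

\maketitle

\section{Presentation}

Let $R$ be a relational structure on a set $E$. The finite structures which embed in $R$ form its \emph{age} $\age(R)$. This class is \emph{hereditary}: it is closed under restriction and isomorphism. For a hereditary class $\cls$, let $\profile_\cls(n)$ be the number of isomorphism types of its $n$-element members, and set
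\[
\hilbert_\cls:=\sum_{n\geq0}\profile_\cls(n)Z^n .
\]
The function $\profile_\cls$ is the \emph{profile} of $\cls$, or of $R$ when $\cls=\age(R)$. Signatures may be infinite, but profiles are assumed to take finite values. The profile of an infinite structure never decreases~\cite{Pou76}.

A partition of $E$ is a \emph{monomorphic decomposition} if the isomorphism type of a finite subset depends only on the number of elements it has in each block. We start from the following result.

\begin{theorem}[\cite{PT05,PT13}]\label{thm.PT}
If an infinite structure has a finite monomorphic decomposition with $k$ infinite blocks, then its generating series is the quotient of a polynomial by $(1-Z)(1-Z^2)\cdots(1-Z^k)$.
\end{theorem}

Its authors conjectured that a polynomially bounded profile is eventually a quasi-polynomial, provided that the signature is bounded or the kernel is finite. (The \emph{kernel} is the set of points whose deletion changes the age.) This was proved for graphs~\cite{BBSS09}, tournaments~\cite{BP10}, ordered structures~\cite{OP23} and orbital profiles of groups~\cite{FT20}.

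Both the theorem and the conjecture belong to a wider setting. The structure $R$ is \emph{almost multichainable} if $E=F\cup(V\times C)$, with $F$ and $V$ finite and $C$ a chain, in such a way that every local isomorphism of $C$, acting on the second coordinate and fixing $F$ pointwise, is a local isomorphism of $R$.

\begin{theorem}[{\cite{Pou78}; see \cite[\S2.4]{Pou06}}]\label{thm.Pouzet}
A structure with bounded signature or finite kernel whose profile is bounded by a polynomial has the same age as an almost multichainable structure.
\end{theorem}

The converse fails, and Pouzet asked what happens beyond polynomial growth.

\begin{questions}[{\cite[\S2.4]{Pou06}}]\label{questions}
Let $R$ be almost multichainable, with a profile bounded by no polynomial. Is this profile exponential? Is its generating series rational?
\end{questions}

The first answer is positive. The second is negative, because necklaces are counted by such a profile (Example~\ref{ex.necklace}). The purpose of this paper is to show that necklaces are the only new ingredient. We obtain the form of the series (Theorem~\ref{thm.series}), an asymptotic equivalent of the profile (Theorem~\ref{thm.asymptotic}), and a criterion for rationality (Theorem~\ref{thm.rational}). There is no assumption on the growth or on the signature.

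The proof codes finite structures by words up to commutation, rotation and a finite group. Several of its ideas have antecedents. Partial commutation and Higman's theorem were used in~\cite{AABRV13} to prove that geometric grid classes of permutations are rational. There the structures are ordered, hence rigid, whereas our main difficulty is to control all isomorphisms. Necklace series count conjugacy classes in graph products of groups~\cite{CHM23}, and our way of counting cyclic words is inspired by the pyramids of~\cite{Vie86}. The gluing of linear pieces into lines and circles is reminiscent of P.~Simon's analysis of $\omega$-categorical structures~\cite{Sim18}, which Bodor~\cite{Bod25} developed into a classification of the orbital profiles growing more slowly than $2^n/p(n)$ for every polynomial $p$. We use none of these results.

\section{Almost multichainable relational structures}

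\subsection{Templates}

An \emph{alphabet} is a finite set of \emph{letters}. Each letter $a$ is a non-empty finite set, of \emph{weight} $|a|$. The set of \emph{points} of a word $a_1\cdots a_n$ is the disjoint union of copies of the $a_i$, called its \emph{cells}. A \emph{template} $T$ consists of a finite set $F$ and, for each word $w$, of a structure $T(w)$ on $F$ and the points of $w$, such that erasing letters amounts to taking a restriction. The \emph{age} of $T$ consists of the restrictions of the $T(w)$.

An almost multichainable structure with $C$ infinite is given by a template with the single letter $V$. Conversely, a template yields such a structure with the same age: take for $V$ the points of a word listing the alphabet. We call \emph{multichainable class} any hereditary class contained in the age of a template.

A template can be \emph{completed} by adding the non-empty subsets of its letters as new letters. We then write $u\preceq w$ if $u$ arises from $w$ by erasing points. By Higman's theorem~\cite{Hig52}, this is a well-quasi-order. In particular a multichainable class is well-quasi-ordered, even if its points are coloured with finitely many colours.

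A template is \emph{circular} if there are a permutation $\tau$ of the alphabet and bijections $a\to\tau(a)$ such that the resulting maps $T(au)\to T(u\,\tau(a))$ are isomorphisms, for all letters $a$ and words $u$.

\subsection{Some examples}

\begin{example}
A structure with a finite monomorphic decomposition has a linear order, divided into finitely many intervals, whose interval-preserving local isomorphisms are local isomorphisms of the structure~\cite{PT13}. Its age is therefore that of a template, with one letter of weight $1$ for each infinite interval. Hereditary classes of graphs of bounded lettericity~\cite{Pet02} and geometric grid classes~\cite{AABRV13} are multichainable too.
\end{example}

\begin{example}\label{ex.necklace}
Order $\Q\times\{0,1\}$ lexicographically and colour each point by its second coordinate. The profile is $2^n$. If the order is replaced by the associated cyclic order, the template becomes circular and the profile counts binary necklaces:
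\[
\profile(n)=\frac1n\sum_{d\mid n}\tot(d)\,2^{n/d}\sim\frac{2^n}{n},
\]
where $\tot$ is Euler's function. The series is not rational. The local order of~\cite{Cam90} is a tournament with a similar behaviour.
\end{example}

\begin{example}\label{ex.sums}
Take the direct sum of $i$ coloured chains and $j$ coloured cycles as above, with a unary relation for each summand. The profile is equivalent to $c\,n^{i-1}(\log n)^j2^n$ if $i\geq1$, and to $c\,n^{-1}(\log n)^{j-1}2^n$ if $i=0<j$.
\end{example}

\begin{example}\label{ex.periodic}
Take two letters of weight $2$. Each cell is an arc of one of two binary relations, according to its letter, and a $4$-ary relation records the order of any two such arcs. A point whose partner is deleted becomes isolated. The series is $1/((1-Z)(1-2Z^2))$, and the profile is $2^{\lfloor n/2\rfloor+1}-1$.
\end{example}

\subsection{Results}

A \emph{regular series} is a linear combination, with non-negative rational coefficients, of length generating series of regular languages. It is a rational fraction. A \emph{necklace series} is a series
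\[
\sum_{n\geq1}\frac{Z^n}{n}\sum_{d\mid n}\tot(d)\,c_d(n/d),
\]
where each $\sum_m c_d(m)Z^m$ is regular and the sequence $d\mapsto c_d$ is eventually periodic. Both families are stable under the substitutions $Z\mapsto Z^\ell$.

\begin{theorem}\label{thm.series}
The generating series of a multichainable class is a finite sum of finite products of regular series and necklace series.
\end{theorem}

\begin{theorem}\label{thm.asymptotic}
Let $\cls$ be a multichainable class. Either $\profile_\cls$ is eventually a quasi-polynomial, or
\[
\profile_\cls(n)\sim c(n)\,n^a(\log n)^b\,\beta^n,
\]
where $\beta>1$ is algebraic, $a\geq-1$ and $b\geq0$ are integers, and $c$ is positive and periodic.
\end{theorem}

By Example~\ref{ex.sums}, all these pairs $(a,b)$ occur. By Example~\ref{ex.periodic}, $c$ need not be constant. The \emph{rate} of a sequence $f$ is $\limsup f(n)^{1/n}$, and a class has \emph{exponential growth} if the rate of its profile exceeds $1$.

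\begin{theorem}\label{thm.rational}
For a multichainable class $\cls$, the following are equivalent:
\begin{enumerate}[(i)]
\item every hereditary subclass of $\cls$ has a rational generating series;
\item no circular template has an age which is contained in $\cls$ and has exponential growth.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm.Pouzet} and~\ref{thm.asymptotic} give the conjecture.

\begin{corollary}
If a structure has bounded signature or finite kernel, and its profile is bounded by a polynomial, then this profile is eventually a quasi-polynomial.
\end{corollary}

\begin{remark}
Our proofs use compactness and give no bound on denominators. The explicit denominator of Theorem~\ref{thm.PT} is thus not recovered here.
\end{remark}

Section~\ref{sec.traces} counts the objects which serve as codes. Section~\ref{sec.frames} describes the isomorphisms of a structure once a few points are named. Section~\ref{sec.circles} gets rid of these points, and Section~\ref{sec.proofs} concludes.

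\section{Traces up to conjugacy and symmetry}\label{sec.traces}

We refer to~\cite{DR95,Vie86} for traces and heaps. Fix a reflexive symmetric \emph{dependence} relation on an alphabet, viewed as a graph. A \emph{heap} is a poset labelled by letters, in which elements with dependent letters are comparable and these comparisons generate the order. A \emph{trace} is a finite heap up to isomorphism. Its linear extensions, or \emph{readings}, form a class of words modulo commutation of independent letters.

A set of traces is \emph{regular} if its readings form a regular language. By B\"uchi's theorem, this means that they are definable in monadic second-order logic (MSO). Each trace has a unique Cartier--Foata \emph{normal form}, a product of \emph{steps} (sets of independent letters). Normal forms constitute a regular language.

In a \emph{trace system}, some connected components of the graph are declared \emph{circular}, and each of them carries a weight-preserving automorphism $\tau$, its \emph{twist}. A \emph{turn} replaces $uv$ by $v\,\tau(u)$ in a circular component. Turns generate \emph{conjugacy}. A trace is \emph{full} if its letters meet every orbit of every twist.

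A \emph{symmetry} is an automorphism $g$ of the weighted graph, with a sign for each component, which permutes the circular components and satisfies $g\tau g^{-1}=\tau^{\pm1}$ according to the sign. It acts on traces by reversing the negative components and renaming the letters. It preserves conjugacy.

\begin{proposition}\label{prop.count}
Let $L_0$ be a regular set of full traces, stable under a group $G$ of symmetries. The series counting $L_0$ by weight, modulo conjugacy and $G$, is a finite sum of products of regular series and necklace series. It is regular if each circular component has a single letter.
\end{proposition}

\subsection{Periodic heaps}

Suppose that the graph is connected and circular. For a full trace $t$, let $\tilde t$ be the heap of the two-sided word $\cdots\tau^{-1}(t)\,t\,\tau(t)\cdots$, and $\shift$ its shift by one period. An automorphism \emph{over} $g$ is an order automorphism which changes each letter $a$ into $g(a)$; thus $\shift$ lies over $\tau$. A \emph{cut} is a non-empty proper lower set.

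Every letter recurs in $\tilde t$ with bounded gaps, and the graph is connected. So there is a constant $\kappa$, independent of $t$, such that each element lies below all elements at least $\kappa$ periods later. Hence a cut is confined to a bounded window: it contains everything before the window and nothing after it. The \emph{displacement} $\delta(\alpha)$ of an automorphism is the weight of $\alpha I\setminus I$ minus the weight of $I\setminus\alpha I$. It does not depend on the cut $I$, and it is additive.

\begin{lemma}\label{lem.periodic}
\begin{enumerate}[(a)]
\item An automorphism of $\tilde t$ is determined by its permutation of the letters and its displacement. The automorphisms over the identity form an infinite cyclic group. The displacement $\lambda$ of its positive generator is the total weight of a set of representatives of its orbits.
\item Two full traces of the same weight are conjugate if and only if their periodic heaps are isomorphic. They are then joined by a bounded number of turns.
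\end{enumerate}
\end{lemma}

\begin{proof}
(a) An automorphism over the identity translates the chain of each letter $a$ by some $k_a$, and its displacement is $\sum k_a|a|$. Chains of dependent letters are interleaved in both directions, so the $k_a$ are all positive, all negative or all zero. The assertions follow.

(b) By (a), an isomorphism respects the shifts. A cut $I$ with $I\subseteq\shift I$ has a \emph{period} $\shift I\setminus I$, and a turn replaces $I$ by a cut lying between $I$ and $\shift I$. It remains to join two such cuts $I,I'$. Translating $I'$ by a power of $\shift$ which lies over the identity, we may assume $I\subseteq I'\subseteq\shift^kI$ with $k$ bounded. The cuts $\shift^iI\cap I'$, $0\leq i\leq k$, then lead from $I$ to $I'$ by turns.
\end{proof}

\subsection{Fixed points}

\begin{lemma}\label{lem.fixed}
Let the graph be connected, $g$ be a symmetry and $L$ be regular.
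\begin{enumerate}[(a)]
\item The traces of $L$ fixed by $g$ are counted by a regular series.
\item Suppose that the graph is circular, and that $L$ is a union of conjugacy classes of full traces. Those classes which are fixed by $g$ are counted by a regular series if $g$ is negative, and by a necklace series if $g$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $g$ is positive, a trace is fixed exactly when all steps of its normal form are. If $g$ is negative, a fixed trace has a unique anti-automorphism $\gamma$ over $g$. Call \emph{half} of $\gamma$ a lower set $I$ such that $\gamma^2I=I$, $I\cap\gamma I=\emptyset$, and the complement of $I\cup\gamma I$ is an antichain. Take a strictly increasing real function $h_0$, and average the functions $(-1)^ih_0\gamma^i$. The result $h$ is strictly increasing and $h\gamma=-h$, so $\{h<0\}$ is a half.

A half gives a factorization $u\,m\,g(u)$, where $g^2(u)=u$ and $m$ is a step fixed by $g$. Conversely each such product is fixed. Code it by $m$ and the normal form of $u$. The heap and $\gamma$ are interpretable in this code, with boundedly many copies of each position. Order the halves lexicographically, by comparing their intersections with the chains of the successive letters. It is then expressible in MSO that the trace is in $L$ and that the given half is the least one. Each fixed trace has exactly one such code.

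(b) \emph{Negative case.} The class of $t$ is fixed if and only if $H:=\tilde t$ has an anti-automorphism $\gamma$ over $g$. Conjugation by $\gamma$ changes the sign of displacements. By Lemma~\ref{lem.periodic}, $\gamma$ therefore has finite order, and it inverts $\shift$ and every automorphism $z$ over the identity. The possible $\gamma$ form a coset of an infinite cyclic group, and $z\gamma z^{-1}=z^2\gamma$. So each fixed class gives exactly two pairs $(H,\gamma)$ up to isomorphism, and it suffices to count these.

Averaging as before gives a strictly increasing $h$ with $h\shift=h+2$ and $h\gamma=-h$. Then $I=\{h<0\}$ is a half of $\gamma$, $I'=\{h<1\}$ is a half of $\shift\gamma$, and $I'\cup\gamma I=H$. Any pair of halves with this last property gives a period $m\,u\,m'\,\tau g(u)$. Here $u=I'\cap\gamma I$ is fixed by $g^2$, and $m,m'$ are steps fixed by $g$ and $\tau g$ respectively. Conversely such a period determines $(H,\gamma)$.

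A half of $\gamma$ contains every $x$ with $x<\gamma x$, and no $x$ with $x>\gamma x$; similarly for $\shift\gamma$. So all competing pairs of halves are confined to a bounded number of periods around the given one. This window is interpretable in the code $(m,u,m')$, and we select the least pair as in (a).

\emph{Positive case.} Let $B$ be the abelian group generated by $\tau$ and $g$, and $q:=|B|$. By Lemma~\ref{lem.periodic}, the automorphisms of $H=\tilde t$ over elements of $B$ form a subgroup $A(H)$ of $B\times\Z$. Let $f(n)$ be the number of fixed classes of weight $n$ in $L$. For such a class, exactly $qn/\lambda$ integers $k\in[0,qn)$ satisfy $(g,k)\in A(H)$; for the other classes there is none. By the description of $\lambda$,
\[
qn\,f(n)=\sum_{0\leq k<qn}\ \sum_{(H,x)}|x| .
\]
The inner sum runs over the isomorphism types of pointed periodic heaps, with a period of weight $n$ in $L$, such that $A(H)$ contains the group $A$ generated by $(\tau,n)$ and $(g,k)$. Here $|x|$ is the weight of the letter of $x$.

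Write $n=dm$ and $k=jm$ with $\gcd(d,j)=1$. The group $A$ contains $(1,qm)$. Hence $A=A_0\times\langle(b,m)\rangle$, where $A_0\leq B$ and $b\in B$ may be chosen to depend only on $d$ and $j$ modulo $q$. Let $\mathbf b$ be the automorphism $(b,m)$, and $I$ the cut generated by the $\alpha x$ with $\alpha\in A$ and $\delta(\alpha)\leq0$. Since $x<\alpha x$ forces $\delta(\alpha)>0$, the trace $u:=I\setminus\mathbf b^{-1}I$ has the following properties:
\begin{itemize}
\item it has weight $m$ and is fixed by $A_0$;
\item its maximal elements form the $A_0$-orbit of $x$;
\item $u\,b(u)\cdots b^{d-1}(u)\in L$.
\end{itemize}
Conversely, each such pair $(u,x)$ comes from exactly one pointed heap, namely $\cdots b^{-1}(u)\,u\,b(u)\cdots$. Let $c_{d,j}(m)$ be the sum of $|x|$ over these pairs. Then
\begin{equation}\label{eq.necklace}
qn\,f(n)=\sum_{dm=n}\ \sum_{\substack{0\leq j<qd\\ \gcd(j,d)=1}}c_{d,j}(m).
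\end{equation}
The three conditions are regular conditions on the normal form of $u$. Evaluating the third in a finite monoid recognizing $L$, we see that $c_{d,j}$ is eventually periodic in $d$; it is periodic in $j$, of period $q$. Finally, the number of indices $j\equiv j_0\pmod q$ in~\eqref{eq.necklace} is $0$ if $\gcd(j_0,d,q)>1$, and is otherwise
\[
\tot(d)\prod_{p\mid\gcd(d,q)}(1-1/p)^{-1},
\]
the product being over primes. So $\sum f(n)Z^n$ is a necklace series.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.count}]
The result of a turn is MSO-definable from a reading and a lower set. By Lemma~\ref{lem.periodic}(b), the closure $L$ of $L_0$ under conjugacy is therefore regular. By Burnside's lemma, it is enough to count the conjugacy classes in $L$ fixed by a given $g\in G$.

A trace is a tuple of traces, one for each connected component. Call two traces of the $i$-th component equivalent if replacing one by the other never affects membership in $L$. There are finitely many equivalence classes; they are regular and closed under conjugacy, and $L$ is a disjoint union of products $\prod L_i$ of them. In such a product, a fixed class amounts to the following choice for each cycle $(i,gi,\dots,g^{\ell-1}i)$ of components: a class in $\bigcap_jg^{-j}L_{g^ji}$ fixed by $g^\ell$, its weight counting $\ell$ times. Now apply Lemma~\ref{lem.fixed}. On a one-letter component conjugacy is trivial, and part (a) suffices.
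\end{proof}

\begin{lemma}\label{lem.small}
Let $\tau$ be an automorphism of a weighted dependence graph. If the number $\mu(n)$ of traces of weight $n$ has rate at most $\beta$, where $\beta>1$, then their number modulo the moves $uv\mapsto v\,\tau(u)$ is $O(\beta^n(\log n)^k/n)$ for some $k$.
\end{lemma}

\begin{proof}
We use induction on the alphabet. Bounds of this form are stable under convolution, so we may assume that $\tau$ permutes the $\ell$ components cyclically. If $\ell>1$, every class meets the first component, where it is a union of classes for $\tau^\ell$, and induction applies. If $\ell=1$, induction handles the traces which are not full. By~\eqref{eq.necklace} with $g=1$, the other classes number $O(n^{-1}\sum_{d\mid n}d\,\mu(n/d))$.

It remains to see that $\mu(n)=O(\beta^n)$. Let $z$ be a closed walk from a letter $a$ through all letters. In $u\,z\,a\,z\,u'$, the elements below the middle $a$ are those of $uz$. So this product and the weight of $u$ determine $u$ and $u'$. Thus $\mu(i)\mu(j)\leq\mu(i+j+e)$ for a constant $e$, and iteration gives $\mu(i)\leq\beta^{i+e}$.
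\end{proof}

\section{Frames}\label{sec.frames}

A map is an \emph{isomorphism over} a set $P$ if its union with the identity of $P$ is a local isomorphism.

\subsection{Strong maps}

Let $T$ be a completed template, with letters of weight at most $v$. Fix a subalphabet $\Gamma$ closed under subsets. Fix also a non-empty set of pairs of words, the \emph{contexts}, such that $(su,t)$ and $(s,ut)$ are contexts whenever $(s,t)$ is one and $u\in\Gamma^*$.

A bijection between the points of $u,u'\in\Gamma^*$ \emph{works} in $(s,t)$ if, extended by the identity, it is an isomorphism from $T(sut)$ onto $T(su't)$. It is \emph{strong} if it works in every context. Strong maps are closed under composition, inversion, restriction and concatenation. A non-empty word is \emph{irreducible} if it is not strongly isomorphic to a product of two non-empty words; it is then a letter. Two irreducible letters $a,b$ \emph{commute} if the obvious map from $ab$ to $ba$ is strong. Set $\Sub_r(s):=\{u\preceq s: u\text{ has length at most }r\}$.

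The factorization argument below is close to that of~\cite{Pen22}.

\begin{lemma}\label{lem.strong}
\begin{enumerate}[(a)]
\item Each word of $\Gamma^*$ is strongly isomorphic to a product of irreducible letters. The cells of such a product are its maximal irreducible subsets.
\item A bijection between two such products is strong if and only if it maps cells strongly onto cells and preserves the order of any two non-commuting cells. A bijection is strong as soon as its restrictions to at most $2v$ points are.
\item There is an integer $r$, depending only on $T$, with the following property. Let $(s_0,t_0)$ be a context such that $\Sub_r(s)\subseteq\Sub_r(s_0)$ and $\Sub_r(t)\subseteq\Sub_r(t_0)$ for all contexts $(s,t)$. Then every bijection which works in $(s_0,t_0)$ is strong.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Factor as long as possible. A subset which meets two cells is not irreducible.

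(b) Suppose that the small restrictions of $f$ are strong. Then $f$ and $f^{-1}$ preserve irreducible subsets, so $f$ maps cells strongly onto cells. If it inverts two cells, its restriction to them shows that they commute. Conversely, a map with these two properties is a composition of transpositions of adjacent commuting cells and of a concatenation of strong maps. So it is strong.

(c) There are finitely many bijections between words with at most $2v$ points. For each one, the pairs of words in which it fails form a final segment for $\preceq$, which has finitely many minimal elements. Let $r$ bound the lengths of all words in these minimal pairs. A small bijection which fails in some context then fails in $(s_0,t_0)$. We conclude by (b).
\end{proof}

In particular, the words of $\Gamma^*$ up to strong isomorphism are the traces over a dependence graph.

\subsection{Existence of frames}

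A \emph{frame} of a structure $S$ consists of a finite set $P$, a partition of $S\setminus P$ into finitely many \emph{blocks}, a partition of the blocks into \emph{cells} of size at most $v$, and a linear order on the cells. The \emph{letter} of a cell is the pair made of its block and its isomorphism type over $P$. We are also given a symmetric relation on the letters of each block; two distinct cells are \emph{linked} if their letters are related. We require the following.
\begin{enumerate}
\item[(F1)] Let $f$ be a bijection between unions of cells which maps each cell, isomorphically over $P$, onto a cell of the same block. Then $f$ is an isomorphism over $P$ if and only if it preserves the order of linked cells.
\item[(F2)] A subset of a block which is isomorphic over $P$ to a cell of this block is contained in a cell.
\end{enumerate}

\begin{proposition}\label{prop.frames}
Every member of the age of a template has a frame in which the size of $P$ and the number of blocks are bounded independently of the member.
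\end{proposition}

\begin{proof}
Complete the template. Shrinking $F$, which can be done in finitely many ways, we may assume that the member is $T(w)$. Equality of the sets $\Sub_r$ is a congruence on words, as in~\cite{Sim75}. Mark the positions of $w$ at which $\Sub_r$ of the prefix, or of the suffix, increases. This gives $w=u_0c_1u_1\cdots c_mu_m$, with marked letters $c_i$ and $m$ bounded.

Put $s_i:=c_1\cdots c_i$ and $t_i:=c_{i+1}\cdots c_m$. Let $\Gamma_i$ be the set of letters $a$ such that $\Sub_r(s_ia)=\Sub_r(s_i)$ and $\Sub_r(at_i)=\Sub_r(t_i)$. It is closed under subsets, and $u_i\in\Gamma_i^*$. For this subalphabet, take as contexts the pairs in
\[
\Gamma_0^*c_1\Gamma_1^*\cdots c_i\Gamma_i^*\ \times\ \Gamma_i^*c_{i+1}\cdots c_m\Gamma_m^* .
\]
Lemma~\ref{lem.strong}(c) applies to $(s_i,t_i)$. So, if $P$ consists of $F$ and the marked cells, the maps within $u_i$ which are isomorphisms over $P$ are exactly the strong ones.

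Take the $u_i$ as blocks, divide them into irreducible cells by Lemma~\ref{lem.strong}(a), and relate the letters which do not commute. Then (F2) is clear. Condition (F1) follows from Lemma~\ref{lem.strong}(b), since strong maps may be applied to the blocks one after the other.
\end{proof}

The next lemma is in the spirit of Frasnay's theorem on chainable relations~\cite{Fra65}.

\begin{lemma}\label{lem.finite}
An almost multichainable structure has a reduct of finite signature with the same local isomorphisms.
\end{lemma}

\begin{proof}
Tuples of a given length have finitely many types. So it suffices to bound the size of the bijections which are not isomorphisms although all their proper restrictions are. Suppose that $f_n:A_n\to B_n$ are such bijections, of strictly increasing sizes. Decompose $B_n$ as in the previous proof. We may assume that $F$ and the $c_i$ are the same for all $n$, and that $|B_n|>|P|+2v$.

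Colour each point of $A_n$ by its image if this is in $P$, and by the block of its image otherwise. There are $n<n'$ and a colour-preserving embedding $h:A_n\to A_{n'}$. The map $g:=f_{n'}hf_n^{-1}$ fixes $P$ and respects the blocks. Its restrictions to at most $2v$ points of a block are isomorphisms over $P$. It is therefore strong on each block, hence an embedding. As $h$ is not onto, $f_{n'}h$ is an embedding too. So $f_n$ is an isomorphism, a contradiction.
\end{proof}

Passing to this reduct changes neither the profiles nor the templates inside the age. \emph{From now on the signature is finite.}

\section{Lines and circles}\label{sec.circles}

This section is devoted to the following structure theorem.

\begin{theorem}\label{thm.code}
A multichainable class $\cls$ is a disjoint union of finitely many subclasses of the following kind. The isomorphism types in the subclass correspond bijectively to the elements of a regular set of full traces of a trace system, taken modulo conjugacy and a group of symmetries which stabilizes this set. The size of a structure is the weight of its trace plus a constant.

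Moreover, if one of these systems has a circular component with more than one letter, then $\cls$ contains the age of a circular template of exponential growth.
\end{theorem}

\subsection{The setting}

Take a special elementary extension of the universe of hereditarily finite sets, with a predicate for $\cls$, whose cardinality has uncountable cofinality~\cite[\S10.4]{Hod93}. Its elements are called \emph{internal}. Induction and extremal choices apply to internal objects as they do to finite ones. The word \emph{finite} keeps its usual meaning, and \emph{almost all} means all but finitely many.

Fix an internal member $S$ of $\cls$. We shall find a code which is valid for all finite members of $\cls$ satisfying a certain MSO sentence true in $S$. Compactness will do the rest.

We regard $S$, together with its internal subsets, as a two-sorted structure. \emph{Definable} refers to this structure and allows parameters. It is $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous. The images of an object under its automorphisms are the \emph{translates} of this object. A definable invariant set is definable without parameters. An element is \emph{algebraic} over a finite set if it has finitely many translates over this set. We need three standard facts.

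\begin{enumerate}
\item[(S1)] \emph{A definable set $Y$ which is almost equal to each of its translates is almost equal to a definable invariant set.} Indeed, the differences have bounded size by saturation, and~\cite{BPP95} applies. Directly: the characteristic functions of the translates form a bounded subset of the affine Hilbert space $1_Y+\ell^2$; take the set where its circumcentre exceeds $1/2$.
\item[(S2)] \emph{A finite set of non-algebraic elements has a translate disjoint from any given finite set.} This is Neumann's lemma~\cite{Neu76}.
\item[(S3)] An internal word is \emph{generic over} a finite alphabet if it contains every finite word over this alphabet as a subword. Otherwise, a greedy search for a missing subword writes it as a finite product of single letters and of words omitting a letter. By induction, \emph{every internal word over a finite alphabet is a finite product of single letters and of generic factors}, each generic over the letters it uses.
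\end{enumerate}

By Proposition~\ref{prop.frames}, $S$ has a frame. By (F2) and (F1), its cells and the order of its linked cells are definable from $P$ and the blocks. Its translates are thus frames, once the order of linked cells is extended to an internal linear order.

\subsection{Vertices and gates}

Two disjoint sets are \emph{twins} if an automorphism of $S$ of order $2$ exchanges them and fixes all other points. On a family of disjoint sets this defines an equivalence relation. In a frame, a \emph{run} is a class of twin cells within one block; we identify it with its union. By (F1), two cells of a block are twins exactly when they have the same letter, are not linked, and no cell linked with them lies between them. So we may assume that runs are intervals of the order.

Let $X,X'$ be consecutive runs of the same letter, and $D$ the union of the runs between them which are linked with them. The pair $(\{X,X'\},D)$ is a \emph{gate} of the frame, with \emph{ends} $X,X'$ and \emph{shadow} $D$. Each run lies in finitely many shadows. By (F1):
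\begin{enumerate}
\item[(M)] Any two cells $x\subseteq X$ and $x'\subseteq X'$ are isomorphic over $S\setminus(x\cup x'\cup D)$.
\end{enumerate}

\begin{lemma}\label{lem.compare}
Two frames $\Phi$ and $\Psi$ have almost the same cells, runs and gates. Almost every run of $\Phi$ is a whole class of twins among the cells of $\Phi$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the finite sets of the two frames.

\textbf{Claim 1.} \emph{Almost every cell of $\Phi$ is contained in a cell of $\Psi$.}

Suppose not. Discard the cells which meet $Q$, or meet a cell of $\Psi$ meeting $P$. To each remaining offending cell $C$, associate the first cell of $\Psi$ which meets it. By the pigeonhole principle, there are two offending cells $C_1,C_2$ in the same block whose associated cells $y_1<y_2$ satisfy the following. They have the same letter, no cell meeting $P$ lies between them, and some isomorphism $j:y_2\to y_1$ over $Q$ maps $y_2\cap C_2$ onto $y_1\cap C_1$. By (F1) for $\Psi$, $j$ is an isomorphism over $P\cup(C_2\setminus y_2)$. So $(y_1\cap C_1)\cup(C_2\setminus y_2)$ is isomorphic to $C_2$ over $P$. This contradicts (F2) for $\Phi$, and proves the claim.

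By symmetry, almost all cells are common. Let $W$ be the finite union of $P$, $Q$, the cells which are not common, and the first and last cell of each letter of each frame. The cells outside $W$ fall into finitely many isomorphism classes over $W$. Call such a class \emph{large} if it contains infinitely many pairwise non-twin cells. The other classes meet finitely many runs.

\textbf{Claim 2.} \emph{In either frame, a large class $\mathcal X$ is an interval of the cells of one letter.}

Some $x\in\mathcal X$ lies between the first and last cells $y,y'$ of a letter linked with it. Otherwise each member of $\mathcal X$ would be before or after the whole of each linked letter, and this leaves finitely many runs. Let $j:y\to y'$ be an isomorphism over $P$. By (F1), it is not an isomorphism over $P\cup x$, whereas it is one over $P\cup x'$ for each cell $x'$ outside $W$ in another block. So $\mathcal X$ lies in the block of $x$, hence in one letter. By (F1) again, two cells of this letter outside $W$ are isomorphic over $W$ exactly when no linked cell of $W$ separates them. This proves the claim.

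Twins outside $W$ are in the same class, and the cells of $W$ have twins in finitely many runs only. So almost every run is a whole class of twins inside a large class, and is common to both frames.

For $x,x'$ in a large class $\mathcal X$, let $D(x,x')$ be the set of the other cells $y$ outside $W$ such that $x$ and $x'$ are not isomorphic over $W\cup y$. In either frame, this is the set of cells between $x$ and $x'$ which are linked with them. A cell $x''\in\mathcal X$ of a third run lies between $x$ and $x'$ if and only if $D(x,x'')$ and $D(x'',x')$ are proper subsets of $D(x,x')$. Thus consecutive runs within $\mathcal X$, and the corresponding shadows, are the same in both frames. By Claim~2 this accounts for almost all gates.
\end{proof}

Fix a frame $\Phi$. By (S1), its set of cells is almost equal to a definable invariant family. Discard the members which are empty or have more than $v$ points, and then those which overlap. From now on, \emph{cell} means a member of the remaining family. The cells partition the complement of a finite invariant set $F$. A \emph{vertex} is a class of twin cells. Vertices and runs of $\Phi$ are almost the same.

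Similarly, (S1) gives a definable invariant family almost equal to the set of gates of $\Phi$. Discarding finitely many members in an invariant way, we may assume that ends are vertices, that shadows are unions of vertices, that (M) holds, and that the family is the edge set of a simple graph of degree at most $2$. From now on, \emph{gate} means a member of this family. Each vertex lies in finitely many shadows, so \emph{a gate is algebraic over each of its ends and over each vertex of its shadow}.

The graph has finitely many internal connected components, its \emph{strands}. They are internal paths or cycles. A strand is \emph{anchored} if it contains an algebraic vertex, and \emph{free} otherwise; its vertices and gates are named accordingly. Free strands are cycles.

Walking along the anchored strands gives a linear order on their vertices and gates, definable from algebraic parameters. Hence \emph{a non-empty definable invariant set of tuples of anchored vertices or gates has an algebraic member}. In particular the shadow of a free gate consists of free vertices. Otherwise some such shadow would contain an algebraic vertex, and the gate would be algebraic.

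\subsection{Layouts}

A \emph{layout} is an internal heap whose elements are vertices, over a finite dependence graph, such that:
\begin{enumerate}
\item[(L1)] two consecutive vertices of the same letter are the ends of a gate, whose shadow consists of the vertices between them which are dependent with them;
\item[(L2)] if $a\neq b$ are dependent, then $abab$ or $baba$ is a subword.
\end{enumerate}
Each letter is thus a path in a strand. \emph{These paths determine the layout, up to reversal of its connected components.} Indeed, the shadows show which letters are dependent. If $a\neq b$ are dependent, then by (L2) and (L1) the orientation of $a$ determines that of $b$, and the two orientations determine how $a$ and $b$ interleave. The same argument shows that a layout is definable from its oriented paths.

An \emph{arc} is a layout over a connected graph which has a generic reading and satisfies:
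\begin{enumerate}
\item[(L3)] if $X$ is a vertex and $b$ is another letter dependent with that of $X$, then the nearest $b$ on either side of $X$, when it exists, is an end of a gate whose shadow contains $X$.
\end{enumerate}
Over a connected graph every word is a subword of a walk, so genericity does not depend on the reading. An arc is entirely free or entirely anchored.

Read the runs of $\Phi$ as a word. Isolate the finitely many runs which are not vertices, or are not ends of two gates of $\Phi$ that have been kept as gates. Apply (S3) to the factors in between, and split each generic factor into connected components. We obtain finitely many disjoint arcs covering almost all vertices. This family, or any translate of it, is an \emph{atlas}. A vertex is \emph{singular} for the atlas if it is uncovered, or is first or last in a letter of an arc. There are finitely many singular vertices. A gate with a non-singular end belongs to a path of an arc.

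\begin{lemma}\label{lem.anchored}
The anchored vertices have a layout whose set of paths is invariant.
\end{lemma}

\begin{proof}
An atlas provides a layout of the anchored vertices, the uncovered ones being isolated letters. A layout is described by the finite set of anchored gates which lie on none of its paths. For a given cardinality, the sets arising in this way form a definable invariant family. So there is a layout $\Lambda$ for which this set is algebraic. Let $C_0$ be the finite union of its translates.

Removing a finite set $C\supseteq C_0$ of gates cuts the anchored strands into \emph{pieces}. Call $C$ \emph{closed} if no anchored gate outside $C$ has a whole piece in its shadow. Closed sets exist: apply (S3) to a reading of $\Lambda$ after isolating the ends of the gates of $C_0$, and add to $C_0$ the gates whose ends are in different factors. An intersection of closed sets is closed. So there is a least closed set, and it is invariant.

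Take its pieces as letters. Declare two of them dependent if a gate of one has a vertex of the other in its shadow, and order dependent vertices as in $\Lambda$. Then (L1) is inherited from $\Lambda$, and (L2) holds because the set is closed.
\end{proof}

\subsection{Galaxies}

Two free vertices are \emph{adjacent} if one is an end of a gate and the other is an end of this gate or lies in its shadow. A \emph{galaxy} is a class for connection by finite paths of adjacent vertices.

Fix a reading of a free arc. Two of its vertices are in the same \emph{zone} if the factor between them is not generic over the alphabet of the arc. Zones are intervals. The first and last zones are distinct and contain singular vertices; the other zones are \emph{inner}. The ends and the shadow of a gate of the arc lie in one zone.

\begin{lemma}\label{lem.zone}
Two vertices $X,Y$ of a zone are in the same galaxy, and some free vertex is algebraic both over $X$ and over $Y$.
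\end{lemma}

\begin{proof}
Reversing the arc if necessary, assume that the zone is not the last one. Consider the operation of passing from a vertex to the next occurrence of a dependent letter. It stays in the zone, and by (L3) its result is adjacent to the vertex and algebraic over it. The same holds for the previous occurrence, when it exists in the zone. So we may assume that $X\leq Y$ have the same letter $a$.

Let $\psi$ be the composition of these forward operations along a closed walk from $a$ through all letters. It is non-decreasing on the letter $a$. By (S3), the factor from $X$ to $Y$ is a finite product of single vertices and of factors omitting a letter. A walk starting in one of them must leave it, and does so at the first occurrence of some letter after it. Hence $\psi$ takes finitely many values on $[X,Y]$.

Let $U<U'$ be two consecutive values. The last vertex $X'$ with $\psi(X')\leq U$ is obtained from $U$ by following the walk backwards, and $U'$ is the image under $\psi$ of the successor of $X'$. So $U'$ is in the galaxy of $U$ and is algebraic over $U$. It follows that $\psi(Y)$ is in the galaxy of $X$ and is algebraic over $X$.
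\end{proof}

\begin{lemma}\label{lem.galaxy}
Each galaxy contains no singular vertex of some atlas. For any such atlas, the galaxy is an inner zone of an arc.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be joined by a finite path. By (S2), there is an atlas for which no vertex of the path is singular. The gates witnessing the adjacencies then belong to arcs, so the path stays in one zone. By Lemma~\ref{lem.zone}, some free vertex is algebraic both over $X$ and over $Y$.

Now fix $X$. By (S2) and saturation, there is an atlas such that no free vertex is algebraic both over $X$ and over the set of singular vertices. By the first paragraph, the galaxy of $X$ has no singular vertex. For any atlas with this property, the galaxy is contained in a zone, as above. It equals this zone by Lemma~\ref{lem.zone}, and the zone is inner.
\end{proof}

A galaxy $\Omega$ thus inherits from an arc a connected dependence graph and an order, in which every letter is unbounded in both directions. Up to reversal, these do not depend on the arc. Indeed, two vertices have the same letter exactly when an internal path of gates joins them inside $\Omega$, and the shadows determine the rest, as they do for layouts.

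\subsection{Circles}

Take a galaxy $\Omega$ with one of its two orders, and name its dependence graph $\Delta$. Let $J$ be a lower set of $\Omega$ having a last vertex in each letter $a$. Let $e_a$ be the oriented gate leading from this vertex to its successor. The family $c=(e_a)_{a\in\Delta}$, with the graph $\Delta$, is a \emph{section}. Its gates are distinct. A \emph{slide} adds to $J$ a minimal vertex of $\Omega\setminus J$; one gate then advances and \emph{passes} this vertex. A slide is always possible. Equivalently, a slide advances one gate by one step in such a way that the result is again a section.

\emph{The sections with a given graph form a definable set.} Indeed, a family of oriented free gates is a section if and only if it bounds a lower or upper set of an arc with this graph, in some atlas having no singular vertex in the galaxy of its first gate. By Lemma~\ref{lem.galaxy}, ``some'' may be replaced by ``every''. So both this set and its complement are type-definable, and saturation applies. We may therefore consider internal sequences of slides.

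Let $c$ be a section. Let $I_a$ be the path which starts after $e_a$, in its direction, and ends at the next gate of $c$ on the strand, whatever its orientation. A \emph{traversal} is a maximal internal sequence of slides from $c$ in which no gate $a$ moves beyond the end of $I_a$.

\begin{lemma}\label{lem.circle}
In a traversal, each gate $a$ passes all of $I_a$ and arrives at an oriented gate $e_{\sigma(a)}$ of $c$, where $\sigma$ is an automorphism of $\Delta$. The order of passage defines a generic layout $H_c$ with paths $I_a$, which has $\Omega\setminus J$ as a lower set.
\end{lemma}

\begin{proof}
Let $c'=(e'_a)$ be the final section. It admits a slide, so by maximality some gate $a$ has reached the end of $I_a$, which is a gate $e_b$. It has the orientation of $e_b$. Otherwise $a$ and $b$ would be distinct gates moving towards each other on the same path, and would have coincided at some time. So $c'$ is a section of $\Omega$ for the same order; let $J'$ be its lower set.

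\textbf{Claim 1.} \emph{No gate stays in $\Omega$ during the whole traversal.}

Otherwise all the sections met are sections of $\Omega$. Each gate then moves forward within its own letter of $\Omega$, and the gate $a$ cannot arrive at a gate of $c$.

\textbf{Claim 2.} $J'=J$.

If $J'\not\subseteq J$, then in some letter $b'$ of $\Omega$ the gate of $c'$ comes strictly after $e_{b'}$. It is interior to $I_{b'}$ and has its orientation, so it is $e'_{b'}$. This gate has stayed in $\Omega$, against Claim~1. If $J'\subsetneq J$, a minimal vertex of $J\setminus J'$ can be passed by a gate of $c'$ which is not a gate of $c$. This contradicts maximality.

So $c'$ is a permutation of $c$, and by Claim~1 every gate has moved. Hence each gate has reached the end of its path, and each vertex of the strands through $c$ is passed exactly once. Slides preserve the dependence graph, so $\sigma$ is an automorphism.

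Give the letter $a$ to the vertices of $I_a$, and order dependent vertices by their time of passage. While the gate $a$ rests on an edge $e$ interior to $I_a$, all sections belong to the galaxy of $e$. The vertices passed meanwhile by the gates dependent with $a$ are exactly those of the shadow of $e$. This is (L1). Finally, each vertex of $\Omega\setminus J$ is passed while the section is still in $\Omega$. So $\Omega\setminus J$, with its order, is a lower set of $H_c$. It contains chains spelling all finite walks, which gives genericity and (L2).
\end{proof}

Being determined by its oriented paths, $H_c$ depends only on $c$ and is definable from $c$. Its set of vertices is called a \emph{circle}. Put $\tau:=\sigma^{-1}$. A slide passes a minimal vertex of $H_c$, of letter $a$ say, and this vertex becomes the last one of letter $\tau(a)$. By induction, every turn of $H_c$ with twist $\tau$ is of the form $H_{c'}$. Reversing the section reverses the layout and inverts the twist, up to the names of the letters.

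A traversal visits every galaxy which meets the circle. Two sections of a galaxy, for the same order, both slide to the section bounding the union of their lower sets. Consequently the circles partition the free vertices, and \emph{any two layouts $H_c$ of a circle are related by at most three turns or inverse turns, up to reversal and renaming of the letters}.

\subsection{Charts}

Put together the layout of Lemma~\ref{lem.anchored} and one layout $H_c$ for each circle. By (M), the cells of a letter have a common size, which we take as its weight. We obtain a trace system $\Sigma$, whose circular components come from the circles. A \emph{chart} is any layout of all the vertices obtained in this way, with its letters named by $\Sigma$ consistently with the graph, the weights, the circular components and the twists. Its \emph{trace} is obtained by replacing each vertex by its cells.

Charts form a definable invariant family, stable under turns and under the finite group $G^*$ of all symmetries of $\Sigma$. Any two charts are related by an element of $G^*$ and boundedly many turns or inverse turns.

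A chart \emph{presents} $S$ by a template $T$ if $F$ and the cells can be enumerated so that $S$ becomes $T(w)$ for every reading $w$ of the chart, the cells of each vertex being taken in any order. This is expressible in MSO, since the signature is finite.

\begin{lemma}\label{lem.template}
Each chart presents $S$ by a template $T$ over $\Sigma$ with the following properties. Commutations of independent letters are isomorphisms. For each letter $a$ of a circular component, a fixed bijection $a\to\tau(a)$ induces isomorphisms $T(au)\to T(u\,\tau(a))$ for all words $u$.
\end{lemma}

\begin{proof}
Order the cells of each vertex. Enumerate $F$ and the first cell of each letter. Transport the enumeration from each cell to the next of its letter, by an involution exchanging twins or by (M). All permutations of the cells of a vertex then become automorphisms.

Consider a finite set $Y$ of cells, and $x'\in Y$ with predecessor $x$ in its letter. Suppose that $x\notin Y$ and that no dependent cell of $Y$ lies between $x$ and $x'$. Replacing $x'$ by $x$ changes neither the trace formed by $Y$ nor, by (L1) and (M), the enumerated structure on $F\cup\bigcup Y$. Such moves end when each cell of $Y$ is the first of its letter after its dependent predecessors in $Y$. This final position depends only on the trace of $Y$. Hence so does the structure.

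Define $T(w)$ as follows. A relation holds for a tuple if the trace of the cells which meet the tuple occurs in the chart, and the relation holds for the corresponding tuple of $S$. This is a template, it respects commutations, and the chart presents $S$ by it.

Let $a$ belong to a circular component, and let $x$ be the first cell of letter $a$. Turn the chart by the lower set $I$ generated by the vertex of $x$. What remains of the circle outside $I$ is generic. So the same finite traces occur in the old chart, in the new one, and outside $I$. Enumerate the new chart by transport, keeping the enumerations outside $I$. It then defines the same template $T$. The two enumerations of $x$ give a bijection $a\to\tau(a)$. If $u$ occurs, choose an occurrence outside $I$; together with $x$, it reads $au$ in the old chart and $u\,\tau(a)$ in the new one. If $u$ does not occur, neither $au$ nor $u\,\tau(a)$ does. In both cases the relations agree on tuples meeting all the cells of $au$. Other tuples are handled by passing to a subword.
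\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.code}]
Call two charts equivalent if finitely many turns and inverse turns join them. The finite group $G^*$ is transitive on the classes, and the classes have bounded diameter. So this equivalence is definable.

Fix a chart, with its template $T$, and let $\mathcal D$ be the union of the translates of its class. This is a definable invariant family, and by Lemma~\ref{lem.template} all its members present $S$ by $T$. Let $G$ be the stabilizer of $\mathcal D$ in $G^*$. Since $G^*$ commutes with the automorphisms, $G$ is transitive on the classes contained in $\mathcal D$.

Take parameter-free formulas defining $F$, the cells, the vertices and the members of $\mathcal D$. For a suitable integer $k$, the structure $S$ satisfies an MSO sentence $\theta$ saying that these formulas define objects with the following properties:
\begin{enumerate}
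\item $\mathcal D$ is non-empty, and each of its members is a heap of vertices over $\Sigma$ which uses every letter and presents the structure by $T$;
\item $\mathcal D$ is stable under $G$;
\item any two members of $\mathcal D$ are related by an element of $G$ and at most $k$ turns or inverse turns.
\end{enumerate}
Every internal member of $\cls$ satisfies a sentence of this kind. By saturation, finitely many of them cover $\cls$. We make them exclusive by adding to each the negations of the previous ones.

Fix one of them, $\theta$. Let $L_0$ be the set of traces of the members of $\mathcal D$, in all finite members of $\cls$ which satisfy $\theta$. These traces are full, and $L_0$ is stable under $G$. A word $w$ is a reading of a trace of $L_0$ if and only if $T(w)\in\cls$, $T(w)$ satisfies $\theta$, and some member of $\mathcal D$ in $T(w)$ has the cells and letters of $w$ and an order respected by $w$. The first condition is closed under subwords, hence regular by Higman's theorem. The others are MSO conditions on $w$. So $L_0$ is regular.

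By (3), a structure determines its trace modulo conjugacy and $G$. Conversely, let $t,t'$ be traces of two such structures, with $t'$ conjugate to $g(t)$ for some $g\in G$. By (1) and (2), these structures are isomorphic to $T(g(t))$ and $T(t')$, which are isomorphic by Lemma~\ref{lem.template}. This is the required bijection. The size exceeds the weight by $|F|$.

Finally, suppose that a circle of some internal $S$ has a graph $\Delta$ with more than one letter. A galaxy of this circle is an inner zone of an arc coming from a frame, with finite set $P$ say. It contains every finite word in two distinct linked letters of this frame. By (F2) and (F1), distinct words give structures which are not isomorphic over $P$. So the age of the restriction of $S$ to $P$ and the circle has exponential growth.

Let $z$ be the word formed by the cells which meet $P$ and lie outside the circle. The template $u\mapsto T(uz)$, for $u\in\Delta^*$, is circular by Lemma~\ref{lem.template}. Its age contains the age just considered. It is contained in $\cls$, because the circle is generic and so each $uz$ occurs in the chart.
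\end{proof}

\section{Proofs of the main results}\label{sec.proofs}

Theorem~\ref{thm.series} follows from Theorem~\ref{thm.code} and Proposition~\ref{prop.count}. These two results also show that \emph{$\hilbert_\cls$ is regular whenever $\cls$ satisfies condition (ii) of Theorem~\ref{thm.rational}}.

\begin{proof}[Proof of Theorem~\ref{thm.rational}]
Condition (ii) passes to hereditary subclasses, so it implies (i). For the converse, let $T$ be a circular template whose age has a profile $\profile$ of rate $\beta>1$. We show that its series is not rational.

Complete $T$; it remains circular. Apply Lemma~\ref{lem.strong} with the whole alphabet and all contexts. The words up to strong isomorphism are traces; let $\mu(n)$ count those of weight $n$. Rotating all the letters of $w$ gives an isomorphism from $T(w)$ onto $T(\tau(w))$. So $\tau$ preserves strong maps, and acts as an automorphism on these traces.

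By Lemma~\ref{lem.strong}(c), there is a context $(s_0,t_0)$ such that distinct traces $u$ give structures $T(s_0ut_0)$ which are not isomorphic over the $k$ points of $T(s_0t_0)$. Hence $\mu(n)\leq(n+k)^k\profile(n+k)$, and $\mu$ has rate at most $\beta$. On the other hand, a member of the age is determined by a subset of $F$ and a trace modulo the moves $uv\mapsto v\,\tau(u)$. By Lemma~\ref{lem.small}, $\profile(n)=o(\beta^n)$. A rational series of radius $1/\beta$ has a pole on its circle of convergence, so its coefficients cannot be $o(\beta^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.asymptotic}]
Let $\beta$ be the rate of $\profile_\cls$. If $\beta\leq1$, then condition (ii) of Theorem~\ref{thm.rational} holds and $\hilbert_\cls$ is rational. It has integer coefficients and no pole in the open unit disc. By the theorems of Fatou and Kronecker its poles are roots of unity, so $\profile_\cls$ is eventually a quasi-polynomial.

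Suppose that $\beta>1$, and fix $\gamma$ with $1<\gamma<\beta$. Call a non-negative sequence \emph{tame} if there is an integer $p$ such that, on each residue class modulo $p$, it either has rate at most $\gamma$ or is equivalent to $c\,n^a(\log n)^b\alpha^n$. Here $c>0$, $\alpha>\gamma$ is algebraic, and $a\geq-1$, $b\geq0$ are integers.

The coefficients of a regular language are, on each class for a suitable modulus, eventually zero or equivalent to $c\,n^a\alpha^n$, with $\alpha$ algebraic and $a\geq0$ an integer~\cite[Theorem~V.3]{FS09}. So regular series are tame. In a necklace series, the contribution of each fixed $d$ is tame. There are finitely many distinct sequences $c_d$, so the contributions of all large enough $d$ add up to $O(\gamma^n)$. Necklace series are thus tame.

Sums of tame sequences are tame. For convolutions, we may split each sequence into residue classes. Convolution with a non-zero sequence of smaller rate multiplies an equivalent by a positive constant. For two sequences with the same $\alpha$ and exponents $(a,b)$ and $(a',b')$, comparison with an integral gives the exponents $(a+a'+1,\,b+b')$ if $a,a'\geq0$, and $(a+a'+1,\,b+b'+1)$ otherwise. By Theorem~\ref{thm.series}, $\profile_\cls$ is tame.

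Being well-quasi-ordered, $\cls$ is a finite union of ages. So, for large $n$, its profile is within a constant factor of a non-decreasing function. Therefore all residue classes have an equivalent with the same $a$, the same $b$, and $\alpha=\beta$. Only the constant $c$ may depend on the class.
\end{proof}

\end{document}
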